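\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\lea}{\lessapprox}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\jb}[1]{\langle #1\rangle}
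\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Optimal rates for NLS with limit periodic data]
{Optimal approximation rates for the defocusing nonlinear
Schr\"odinger equations with limit periodic initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oh constructed global limit periodic solutions to the defocusing NLS on the
line with nonlinearity $|u|^{2k}u$, $k\in\mathbb N$. He assumed that the
distance $\rho_j$, in the Stepanov space $S^{1,2}$, from the datum to its
periodization of period $L_j=j!/\omega$ is $O(\exp(-L_{j+1}^{2k+\eps}))$.
We find the exact conditions on the rate, for every real $k>\frac12$.
All solutions stay in $S^{1,2}$ if and only if
$\sum L_{j+1}^{1/2}\rho_j<\infty$, and all stay limit periodic in Bohr's sense
if and only if $\sum\rho_j\log(j+1)<\infty$. Global existence itself, with a
loss of local regularity, needs no rate and holds for every real $k>0$.
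\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the defocusing nonlinear Schr\"odinger equation
(NLS)
\begin{equation}\label{NLS}
\begin{cases}
i\dt u+\dx^2u=F(u):=|u|^{2k}u,\\
u|_{t=0}=f,
\end{cases}
\qquad (t,x)\in\R\times\R,
\end{equation}
where $k>0$ is a real number. A datum in $H^1(\R)$ launches a unique solution
in $C(\R;H^1(\R))$, and the same is true on a circle; see \cite{CAZ,BO}. The
reason is that the integrals of $|u|^2$ and of the energy density
\[
e(u)=|\dx u|^2+\tfrac1{k+1}|u|^{2k+2}
\]
are conserved. For a nonzero almost periodic function both integrals over
$\R$ diverge. Subsection \ref{SUB:AP} reviews what is known for such data, and
Subsection \ref{SUB:LP} contains our results.

\subsection{Almost periodic initial data}\label{SUB:AP}

A function is almost periodic in Bohr's sense if it is a uniform limit of
trigonometric polynomials. It is almost periodic in Stepanov's sense if it is
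such a limit in the uniformly local $L^2$-norm; see \cite{B}.

For odd powers, Oh \cite{OhAP} solved \eqref{NLS} locally in time for data with
absolutely summable Fourier coefficients. Local solutions for bounded data
with no recurrence were obtained by Dodson, Soffer and Spencer \cite{DSS} in
the analytic class, and by Zhao \cite{Zhao} at finite regularity.

Most global results concern the completely integrable case $k=1$. Boutet de
Monvel and Egorova \cite{BE} and Fillman, Li, Luki\'c and Zhou \cite{FLLZ}
treated almost periodic data under spectral hypotheses. Kotani, Wang, Xu and
Zhang \cite{KWXZ} recently handled all sufficiently smooth bounded data, and
Klaus \cite{Klaus} all data in the modulation space $M^{\infty,1}$. These two
papers also prove persistence of spatial almost periodicity in their classes.
For KdV, this persistence can fail at low regularity \cite{CKV}.

Without integrability, Klaus and Kunstmann \cite{KK} obtained global solutions
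for polynomial nonlinearities and $H^1(\R)$-perturbations of regular periodic
data. The result closest to ours is Oh's theorem \cite{Oh} on limit periodic
data, which we describe next.

\subsection{Limit periodic functions and the main results}\label{SUB:LP}

Fix $\omega>0$ and put $L_j=j!/\omega$ and $\T_j=\R/L_j\Z$. Let $LP_\omega$ be
the uniform closure of $\bigcup_jC(\T_j)$. It consists of the Bohr almost
periodic functions whose frequencies lie in $2\pi\omega\Q$. The
\emph{periodizations} of $f\in LP_\omega$ are
\[
f_j=\lim_{n\to\infty}\frac1n\sum_{m=0}^{n-1}f(\cdot+mL_j)\in C(\T_j).
\]
The limit is uniform, and $f_j\to f$ uniformly \cite[pp.\,44--45]{B}. The
Stepanov space $S^{1,2}$ has the norm
$\|f\|_{S^{1,2}}=\sup_y\|f\|_{H^1([y,y+1])}$. Periodization does not increase
this norm, since it is an average of translations.

Oh \cite{Oh} proved the following. Let $k\in\mathbb N$ and
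$f\in LP_\omega\cap S^{1,2}$, and assume that
\begin{equation}\label{OhRate}
\|f-f_j\|_{S^{1,2}}\les \exp\big(-L_{j+1}^{2k+\eps}\big)
\end{equation}
for some $\eps>0$. Then \eqref{NLS} has a solution $u\in C(\R;S^{1,2})$ with
$u(t)\in LP_\omega$ for all $t$, and it depends continuously on $f$ on bounded
sets where \eqref{OhRate} holds uniformly.

We determine exactly which rates can replace \eqref{OhRate}. For $B>0$ and a
non-increasing sequence $\rho=(\rho_j)_{j\ge1}$ of positive numbers, let
\[
\cB^\omega(\rho,B)=\big\{f\in LP_\omega:\ \|f\|_{S^{1,2}}\le B,\
\|f-f_j\|_{S^{1,2}}\le\rho_j\text{ for all }j\big\},
\]
with the topology of $S^{1,2}$. In the next statement, $u$ is the unique global
solution that Theorem \ref{THM:2} below attaches to $f\in S^{1,2}$.

\begin{theorem}\label{THM:1}
Let $k>\frac12$ be real, and let $\omega,\rho,B$ be as above.

\smallskip\noindent
\textup{(i)} Assume that
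\begin{equation}\label{R1}
\sum_{j}L_{j+1}^{1/2}\,\rho_j<\infty .
\end{equation}
Then, for every $f\in\cB^\omega(\rho,B)$, the solution $u$ belongs to
$C(\R;S^{1,2})$, is the only solution in that space, and satisfies
$u(t)\in LP_\omega$ for all $t$. The map $f\mapsto u$ is continuous from
$\cB^\omega(\rho,B)$ to $C([-T,T];S^{1,2})$ for every $T$.

If \eqref{R1} fails and $\pi\omega^2t_0\notin\Q$, then $u(t_0)\notin S^{1,2}$
for some $f\in\cB^\omega(\rho,B)$.

\smallskip\noindent
\textup{(ii)} Assume that
\begin{equation}\label{R2}
\sum_{j}\rho_j\log(j+1)<\infty .
\end{equation}
Then, for every $f\in\cB^\omega(\rho,B)$, we have $u\in C(\R;L^\infty)$ and
$u(t)\in LP_\omega$ for all $t$. The map $f\mapsto u$ is continuous from
$\cB^\omega(\rho,B)$ to $C([-T,T];L^\infty)$ for every $T$.

If \eqref{R2} fails and $t_0\neq0$, then $u(t_0)\notin L^\infty$ for some
$f\in\cB^\omega(\rho,B)$.
\end{theorem}

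In particular, Oh's theorem becomes false if \eqref{OhRate} is simply deleted,
even for small data. To say what remains true we need a larger space. Fix an
even $\chi\in C_c^\infty([-2,2])$, equal to $1$ on $[-1,1]$ and non-increasing
on $[0,\infty)$. Let $D=-i\dx$ and $P_{\le M}=\chi(D/M)$. Put $P_1=P_{\le1}$ and
$P_M=P_{\le M}-P_{\le M/2}$ for $M=2,4,8,\dots$. The letters $M,N,R$ always
denote powers of two. Define
\[
\|f\|_{L^b_{(\ell)}}=\sup_{y}\|f\|_{L^b([y,y+\ell])},\qquad
\|f\|_{X^s}=\sup_{M\ge1}M^{s-\frac12}\|P_Mf\|_{L^2_{(M)}} .
\]
Thus frequency $M$ is averaged over the distance that it travels in unit time.
Up to the indexing, $X^s$ is a Besov version of the spaces of Zhao \cite{Zhao}.
For $s\ne1$ we set $\|f\|_{S^{s,2}}=\sup_y\|\chi(\cdot-y)f\|_{H^s}$. Then
\begin{equation}\label{emb}
S^{s,2}\subset X^s\ \ (s\ge0),\qquad
X^s\subset S^{r,2}\ \ (0\le r<s-\tfrac12),\qquad
X^s\subset L^\infty\ \ (s>1).
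\end{equation}
Uniqueness will hold among the \emph{admissible} solutions of Definition
\ref{DEF:adm}. Every solution that is bounded in $S^{1,2}$, or in some H\"older
space, on compact time intervals is admissible.

\begin{theorem}\label{THM:2}
For every real $k>0$ there is $\eta>0$ such that the following holds when
$|s-1|\le\eta$.

\smallskip\noindent
\textup{(i)} Each $f\in S^{s,2}$ launches a unique global admissible solution
$u$. It lies in $L^\infty_{\loc}(\R;X^s)\cap C(\R;X^r)$ for all $r<s$, and
\begin{equation}\label{poly}
\|u(t)\|_{X^{1-2\eta}}\le C\big(1+|t|+\|f\|_{S^{1-\eta,2}}\big)^C,
\qquad C=C(k).
\end{equation}

\noindent
\textup{(ii)} Let $u,\tilde u$ be solutions whose data have $S^{s,2}$-norm at
most $B$. For $r<s$ and $T>0$ there are $C,\gamma>0$, depending only on
$k,s,r,T,B$, such that
\[
\sup_{|t|\le T}\|u(t)-\tilde u(t)\|_{X^r}\le C\|f-\tilde f\|_{S^{0,2}}^\gamma .
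\]

\noindent
\textup{(iii)} If moreover $k>\frac12$ and $s=1$, then
\begin{equation}\label{Lip}
\sup_{|t|\le T}\|u(t)-\tilde u(t)\|_{X^1}\le C(k,T,B)\|f-\tilde f\|_{S^{1,2}} .
\end{equation}
\end{theorem}

\begin{remark}
Let $k>0$ and $f\in LP_\omega\cap S^{1,2}$, with no rate at all. By uniqueness,
the solution $u_j$ with datum $f_j$ is $L_j$-periodic. By (ii) and \eqref{emb},
$u_j\to u$ in $C([-T,T];S^{r,2})$ for $0\le r<\frac12$. Hence $u(t)$ is always
limit periodic in Stepanov's sense.

If $f$ is Bohr almost periodic and lies in $S^{s,2}$ for some $s>1$, then (ii)
shows that the translates of $u(t)$ are precompact in $L^\infty$. So $u(t)$ is
Bohr almost periodic for all $t$. This applies, for every power, to
$f=a\cos x+b\cos\sqrt2x$ with arbitrary $a,b$.
\end{remark}

\begin{remark}
Uniqueness in $C(\R;S^{1,2})$ was left open in \cite{Oh}. Data satisfying
\eqref{R1} have absolutely convergent Fourier series, so for $k=1$ the existence
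of a global bounded solution in Theorem \ref{THM:1}\,(i) also follows from
\cite{Klaus}. The space $M^{\infty,1}$ does not contain $S^{1,2}$, however, and
the methods of \cite{Klaus,KWXZ} use integrability.
\end{remark}

\begin{remark}
We have not optimized $\eta$. Theorem \ref{THM:1} uses that $F''$ is locally
H\"older continuous, and we do not determine the optimal rates for
$k\le\frac12$.
\end{remark}

The main step is the a priori bound \eqref{poly}, proved in Section
\ref{SEC:3}. We follow the energy of $P_{\le M}u$ on intervals slightly longer
than $M$, for all large $M$ at once. Local energies were used for lattice and
regularized equations in \cite{DSS}, and truncated energies are the basis of
the $I$-method \cite{CKSTT}. The flow of energy across frequency $M$ is
controlled by a bilinear virial estimate, in the tradition of \cite{PV,IT}. It
pairs the low-frequency energy with the high-frequency momentum, and it is
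closed by a recursion towards lower frequencies. For decaying data and odd
powers in dimensions three and two, such devices appear in the work of Su and
Zhao \cite{SZ} and of Wang \cite{Wang}. Here they are localized in space, and
Taylor expansion replaces multilinear expansion, so that $k$ need not be an
integer.

Section \ref{SEC:2} contains the local-in-time estimates. The positive
statements are proved in Section \ref{SEC:4}, and the counterexamples are built
in Section \ref{SEC:5}.

\section{Uniformly local spaces and local-in-time estimates}\label{SEC:2}

Convolution with an $L^1$ kernel is bounded in every translation invariant norm
below. We also use the local Bernstein inequality
$\|g\|_{L^\infty}\les M^{1/2}\|g\|_{L^2_{(1)}}$ for $g$ with frequencies $O(M)$,
and the bound $\|P_Mg\|_{L^2_{(1)}}\les M^{-s}\|g\|_{S^{s,2}}$. They give
\eqref{emb} and
\begin{equation}\label{Bern}
\|P_Mg\|_{L^\infty}\les\|g\|_{X^1},\qquad
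\|P_Mg\|_{L^\infty}\les M^{-\frac12}\|g\|_{S^{1,2}} .
\end{equation}
If $g$ has period $L\ge1$, the mean of $|P_Mg|^2$ over a period is an average of
its means over intervals of length $M$. Consequently
\begin{equation}\label{per}
\begin{aligned}
\|P_Mg\|_{L^2([0,L])}&\le L^{\frac12}M^{-1}\|g\|_{X^1},\\
\|P_Mg\|_{L^\infty}&\les\min(1,L/M)^{\frac12}\|g\|_{X^1}.
\end{aligned}
\end{equation}

We identify $\mathbb C$ with $\R^2$ and write $a\cdot b=\re(\bar ab)$. Since $F$
is a gradient, its differential $F'$ is a symmetric real matrix. If $\Phi$ is
smooth away from $0$ and homogeneous of degree $d>0$, then
\begin{equation}\label{hom}
|\Phi(a)-\Phi(b)|\les(|a|+|b|)^{d-\vartheta}|a-b|^{\vartheta},
\qquad \vartheta=\min(1,d).
\end{equation}

Set
\[
q=4k+4,\qquad \alpha=\tfrac1{2q},\qquad \theta=\min(1,2k),
\]
and assume from now on that $0<2\eta<\alpha\theta$. For functions on
$J\times\R$, where $J$ is a compact interval, define
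\begin{gather*}
\|u\|_{\cK}=\|u\|_{L^\infty_xL^2_t},\qquad
\|u\|_{\cM}=\big\|\|u\|_{L^\infty_t}\big\|_{L^q_{(1)}},\qquad
\|u\|_{\cN}=\big\|\|u\|_{L^2_t}\big\|_{L^2_{(1)}} .
\end{gather*}
If $E$ is one of these spaces, let
$\|u\|_{\Lambda^sE}=\sup_MM^s\|P_Mu\|_E$. Write
$u^y(t,x)=u(t,x+y)$ and $\delta_yu=u^y-u$. The usual proof of the
characterization of H\"older--Zygmund spaces uses only translation invariance,
and it gives
\begin{equation}\label{diff}
\|u\|_{\Lambda^sE}\sim\|u\|_E+\sup_{0<|y|\le1}|y|^{-s}\|\delta_y^mu\|_E,
\qquad 0<s<m,\quad m=1,2.
\end{equation}
Our solution norm is
\[
\|u\|_{Y^s(J)}=\sup_{t\in J}\|u(t)\|_{X^s}+\|u\|_{\Lambda^s\cK}
+\|u\|_{\Lambda^{s-1+1/q}\cM}.
\]
It is subadditive in $J$, and it controls the $\Lambda^\alpha\cM$-norm when
$s\ge1-2\eta$.

\begin{definition}\label{DEF:adm}
A distributional solution $u\in C_tL^2_{\loc}$ of \eqref{NLS} is
\emph{admissible} if, on each compact time interval, it belongs to
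$\Lambda^\kappa\cK\cap\Lambda^\kappa\cM$ for some $\kappa>0$.
\end{definition}

\begin{lemma}\label{LEM:lin}
There is $\tau_0\in(0,1]$ with the following property. Let $|J|\le\tau_0$ and
$t_1\in J$. If $u\in C(J;L^2_{\loc})\cap L^\infty(J;S^{0,2})$ solves
$i\dt u+\dx^2u=G\in\cN$, then for all $s\in\R$
\[
\|u\|_{Y^s(J)}\les\|u(t_1)\|_{X^s}+|J|^{\frac12}\|G\|_{\Lambda^s\cN}.
\]
\end{lemma}

\begin{proof}
We use the local smoothing and maximal function estimates \cite{KPV}
\[
\big\||D|^{\frac12}e^{it\dx^2}g\big\|_{L^\infty_xL^2_t}\les\|g\|_{L^2},\qquad
\|e^{it\dx^2}g\|_{L^4_xL^\infty_t}\les\big\||D|^{\frac14}g\big\|_{L^2}.
\]
Let $g$ have frequencies $|\xi|\sim M$, or $|\xi|\les1$ if $M=1$. Together with
Bernstein's inequality and $|J|\le1$, these estimates give
\begin{equation}\label{free}
M^{\frac12}\|e^{it\dx^2}g\|_{\cK}
+M^{\frac1q-\frac12}\|e^{it\dx^2}g\|_{\cM}\les\|g\|_{L^2}.
\end{equation}

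Take a Schwartz function $\phi$ with Fourier support in $[-\frac14,\frac14]$
and $|\phi|\ge1$ on $[0,1]$. Put $\phi_{M,y}(x)=\phi((x-y)/M)$. The function
$\phi_{M,y}P_Mu$ has the frequency support required in \eqref{free}, and
\[
(i\dt+\dx^2)(\phi_{M,y}P_Mu)
=\phi_{M,y}P_MG+2\phi_{M,y}'\dx P_Mu+\phi_{M,y}''P_Mu .
\]
Let $m=\sup_J\|P_Mu\|_{L^2_{(M)}}$, which is finite. The $L^1_tL^2_x$-norm of the
right side is $O(|J|^{1/2}M^{1/2}\|P_MG\|_{\cN}+|J|m)$. Apply Duhamel's formula,
Minkowski's inequality and \eqref{free}, and take the supremum in $y$:
\begin{multline*}
m+M^{\frac12}\|P_Mu\|_{\cK}+M^{\frac1q-\frac12}\|P_Mu\|_{\cM}\\
\les\|P_Mu(t_1)\|_{L^2_{(M)}}+|J|^{\frac12}M^{\frac12}\|P_MG\|_{\cN}+|J|m .
\end{multline*}
For small $\tau_0$ the last term is absorbed. Now multiply by $M^{s-1/2}$.
\end{proof}

\begin{lemma}\label{LEM:nl}
For $|s-1|\le2\eta$ and $0<\kappa<1$ we have
\begin{align}
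\|F(u)\|_{\Lambda^s\cN}&\les\|u\|_{Y^{1-2\eta}}^{2k}\|u\|_{Y^s},\label{N1}\\
\|F(u)-F(\tilde u)\|_{\Lambda^{\theta\kappa}\cN}
&\les\big(\|u\|_{\Lambda^\kappa\cM}+\|\tilde u\|_{\Lambda^\kappa\cM}\big)^{2k}
\|u-\tilde u\|_{\Lambda^{\theta\kappa}\cK}.\label{N2}
\end{align}
If $k>\frac12$, then also
\begin{equation}\label{N3}
\|F(u)-F(\tilde u)\|_{\Lambda^1\cN}
\les\big(\|u\|_{Y^1}+\|\tilde u\|_{Y^1}\big)^{2k}\|u-\tilde u\|_{Y^1}.
\end{equation}
\end{lemma}

\begin{proof}
We use \eqref{diff}. Since $q\ge4k$, H\"older's inequality places a product in
$\cN$ if one factor is in $\cK$ and the others are nonnegative powers, of total
degree $2k$, of functions in $\cM$. This handles the terms without differences.
Below we suppress translations of individual factors.

Let $\Phi$ be smooth away from $0$ and homogeneous of degree $d>1$. Then
\eqref{hom} for $\Phi'$ gives
\begin{equation}\label{second}
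|\delta_y^2\Phi(u)|\les|u|^{d-1}|\delta_y^2u|
+|u|^{d-1-\vartheta}|\delta_yu|^{\vartheta}|\delta_yu|,
\qquad\vartheta=\min(1,d-1).
\end{equation}
For \eqref{N1} take $\Phi=F$, so that $\vartheta=\theta$. Put the last factor of
each term in $\cK$. For the second term use
$\|\delta_yu\|_{\cM}\les|y|^\alpha\|u\|_{Y^{1-2\eta}}$ and
$\|\delta_yu\|_{\cK}\les|y|^{s-\alpha\theta}\|u\|_{Y^s}$, which holds because
$0<s-\alpha\theta<1$.

Next write $F(u)-F(\tilde u)=Hw$, with $w=u-\tilde u$ and
$H=\int_0^1F'(\tilde u+\lambda w)\,d\lambda$. By \eqref{hom},
\[
|\delta_y(Hw)|\les(|u|+|\tilde u|)^{2k}|\delta_yw|
+(|u|+|\tilde u|)^{2k-\theta}(|\delta_yu|+|\delta_y\tilde u|)^\theta|w| .
\]
Placing $\delta_yw$ and $w$ in $\cK$ proves \eqref{N2}.

Finally let $k>\frac12$. The second difference of $Hw$ consists of the terms
$H\delta_y^2w$, $\delta_yH\,\delta_yw$ and $(\delta_y^2H)w$. In the first, put
$\delta_y^2w$ in $\cK$. In the second, $\delta_yH$ supplies the factor
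$|y|^\alpha$, and $\|\delta_yw\|_{\cK}\les|y|^{1-\alpha}\|w\|_{Y^1}$. In the
third, put $w$ in $\cM$, apply \eqref{second} to $\Phi=F'$ with $d=2k>1$, and
argue as for \eqref{N1}.
\end{proof}

\section{Energy estimates on long intervals}\label{SEC:3}

\begin{proposition}\label{PROP:ap}
If $\eta=\eta(k)$ is small enough, then \eqref{poly} holds for every solution
$u\in C(\R;H^1(\R))$ of \eqref{NLS}.
\end{proposition}

The proof occupies this section. Frequency truncations of $u$ are $C^1$ in time
with values in every $H^m(\R)$, which justifies all the computations.

By time reversal we work on $[0,T]$ with $T\ge1$. Let
\[
\ell_M=M^{1+\eta},\qquad E_M=M^{1+4\eta}.
\]
Let $N$ be the least power of two that exceeds a large constant $N_0(k)$ and
satisfies
\begin{equation}\label{N}
T+\big(1+\|f\|_{S^{1-\eta,2}}\big)^{2k+2}\le N^{\eta/2}.
\end{equation}
Since $S^{1-\eta,2}\subset L^\infty$, we have for $M\ge N$
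\begin{equation}\label{init}
\|e(P_{\le M}f)\|_{L^1_{(\ell_M)}}\les N^{\eta/2}M^{2\eta}\ell_M
\le N^{-\eta/2}E_M .
\end{equation}
Assume that, on an interval $J=[0,T']\subset[0,T]$,
\begin{equation}\label{boot}
\|e(P_{\le M}u(t))\|_{L^1_{(\ell_M)}}\le E_M\qquad\text{for all }M\ge N .
\end{equation}
We shall improve the right side to $\frac12E_M$.

Only frequencies $M\ge N/C$, with $C$ depending on $k$, will occur. For these,
\eqref{boot} remains true up to a constant, by Jensen's inequality and the
identity $P_{\le M}=P_{\le M}P_{\le N}$ for $M<N$. We write $X\lea Y$ for
$X\les M^{C\eta}Y$. The constant $C$ in this exponent, and the small exponents
$c>0$ below, depend on $k$ but not on $\eta$. Thus a loss $M^{C\eta}$ is absorbed
by a gain $M^{-c}$ once $\eta$ is small. For functions on $J\times\R$, set
\[
[g]_M=\sup_y\int_J\int_y^{y+\ell_M}|g|\,dx\,dt .
\]

\subsection{Pointwise majorants}

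Let $n$ be the integer with $n<2k+1\le n+1$, and fix a power of two $K\ge16n$.
At frequency $M$ we split
\[
u=v+z,\qquad v=P_{\le M/K}u .
\]
Let $\cA_Mg=M\jb{M\,\cdot}^{-2}*|g|$, where $\jb x=(1+x^2)^{1/2}$, and define
\[
V=1+\cA_Mv,\qquad Z=(\cA_M|z|^2)^{\frac12},\qquad
W=M^{-1}\cA_Mv_x+(\cA_M|z|^{2k+2})^{\frac1{2k+2}} .
\]
Note that $Z\les W$. Any sum $H$ of products of nonnegative powers of $V,Z,W$
varies slowly, in the sense that $H(x+y)\les\jb{My}^CH(x)$. Hence, for each fixed
$\varphi\in C_c^\infty(\R)$,
\begin{equation}\label{rule}
|g|\le H|z|^b\quad\Longrightarrow\quad
|\varphi(D/M)g|\les
\begin{cases}
HZ^b,&0\le b\le2,\\
HW^b,&0\le b\le2k+2 .
\end{cases}
\end{equation}
Since $v$ has frequencies $O(M)$, we also have
\begin{equation}\label{vpt}
\begin{gathered}
|v|\les V,\qquad |v_x|+M^{-1}|v_{xx}|\les MW,\\
|v(x+y)-v(x)|\les\jb{My}^CW(x).
\end{gathered}
\end{equation}

The bilinear quantities that we shall control are
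\[
a(M)=\sup_y\big[e(P_{\le M}u)\,|P_{K_0M}u^y|^2\big]_M,\qquad
\beta(M)=1+\sup_{R\ge M}R^{1-8\eta}a(R).
\]
Here $K_0=K_0(k)$ is a power of two, to be fixed in Lemma \ref{LEM:vir}. Both
quantities are finite, because $u\in C(J;H^1)$ implies $a(R)\le C(u,T)R^{-1}$.
When working at frequency $M$ we abbreviate
\[
\beta=\beta(M/K_1),\qquad K_1=KK_0 .
\]

\begin{lemma}\label{LEM:maj}
We have
\begin{gather}
V\lea M^{\frac1{k+2}},\qquad W\lea1,\label{M1}\\
[W^{2k+2}]_M\lea M^{-1-c},\qquad[V^{2k+1}W]_M\lea M^{1-c},\label{M2}
\end{gather}
and, uniformly in $y\in\R$,
\begin{equation}\label{M3}
[V^{2k+2}(Z^y)^2]_M\lea M^{-1}\beta,\qquad
[V^{2k+1}W(Z^y)^2]_M\lea M^{-1-c}\beta .
\end{equation}
\end{lemma}

\begin{proof}
On a unit interval $I$ we have
$\sup_I|v|^{k+2}\les\int_I(|v|^{k+2}+|v|^{k+1}|v_x|)\les E_M$. This bounds $V$.
By \eqref{boot} and Bernstein's inequality,
\begin{equation}\label{Lb}
\|P_Ru\|_{L^b_{(\ell_R)}}\les R^{-\frac1b+2\eta},\qquad
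\|M^{-1}v_x\|_{L^b_{(\ell_M)}}\les M^{-\frac1b+2\eta}
\end{equation}
for $2\le b\le\infty$. Summing over $R>M/K$ gives
$\|z\|_{L^b_{(\ell_M)}}\lea M^{-1/b}$ for $2\le b\le4k+2$. Since
$\|\cA_Mg\|_{L^\infty}\les M\|g\|_{L^1_{(1)}}$, we obtain $W\lea1$.

For \eqref{M2} we use the Strichartz estimate on short intervals. Let $g$ be
$P_Mu$ or $M^{-1}v_x$. In both cases $g=\varphi(D/M)u$ with $\varphi(0)=0$.
Put $\lambda=M^{2k/(k+2)}$. We have $|\dx F(v)|\les V^{2k}|v_x|$ and
$|F(u)-F(v)|\les V^{2k}|z|+|z|^{2k+1}$. Therefore, at each time,
\[
\|(i\dt+\dx^2)g\|_{L^2_{(\ell_M)}}
=\|\varphi(D/M)F(u)\|_{L^2_{(\ell_M)}}\lea\lambda M^{-\frac12}.
\]
Multiply $g$ by $\chi((x-y)/\ell_M)$. The commutator terms are
$\lea M^{-1/2}$ in $L^2$. On a time interval of length at most $\lambda^{-1}$,
Duhamel's formula and the estimate
$\|e^{it\dx^2}g_0\|_{L^6_{t,x}}\les\|g_0\|_{L^2}$ (see \cite{CAZ}) show that the
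product is $\lea M^{-1/2}$ in $L^6_{t,x}$. Summing over $O(T\lambda)$ intervals,
\[
[|g|^6]_M\lea\lambda M^{-3}=M^{-1-\frac4{k+2}} .
\]
Interpolate with $[|g|^2]_M\lea M^{-1}$ if $k<2$, and use $|g|\lea1$ if $k\ge2$.
This gives $[|g|^{2k+2}]_M\lea M^{-1-c}$. Applying this bound to each $P_Ru$ with
$R>M/K$ and summing, we get the same bound for $z$, and hence for $W$. The
second estimate in \eqref{M2} follows from the first, from
$[V^{2k+2}]_M\lea M$, and from H\"older's inequality.

By Jensen's and Minkowski's inequalities, the first estimate in \eqref{M3}
reduces to
\begin{equation}\label{M4}
\sup_y\big[(1+|v|^{2k+2})|P_Ru^y|^2\big]_M\les R^{-1+C\eta}\beta,
\qquad R>M/K .
\end{equation}
The term $1$ is covered by \eqref{Lb}. If $R/K_0>M/K$, then
$v=P_{\le M/K}P_{\le R/K_0}u$, and the other term is $O(a(R/K_0))$. Otherwise
$R\sim M$, and $|v-P_{\le R/K_0}u|\lea1$ by \eqref{Lb}. In that case we use both
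$a(R/K_0)$ and the bound for the term $1$. Since $R/K_0>M/K_1$, this proves
\eqref{M4}. Finally, H\"older's inequality and $Z\lea1$ give
\[
[V^{2k+1}W(Z^y)^2]_M\lea
[V^{2k+2}(Z^y)^2]_M^{\frac{2k+1}{2k+2}}\,[W^{2k+2}]_M^{\frac1{2k+2}},
\]
which is the remaining estimate.
\end{proof}

\subsection{Approximate conservation laws}

\begin{lemma}\label{LEM:laws}
Let $w=P_{\le M}u$ and $h=P_Mu$, and put
\[
Q=-2(iw_{xx})\cdot w_x,\qquad p=\im(\bar hh_x),\qquad
\Pi=2|h_x|^2-\tfrac12\dx^2|h|^2 .
\]
Then
\[
\dt e(w)+\dx(Q+Q')=S,\qquad \dt p+\dx\Pi=S',
\]
where the functions $Q'$, $S$, $S'$ satisfy
\[
|Q'|\lea MV^{2k+1}W,\qquad [S]_M\lea M^{1-c}\beta,\qquad
[S']_M\lea M^{-c}\beta .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: expansion of the nonlinearity.}
Let $\cF=P_{\le M/8}F(v)$ and $\cV=P_{\le M/8}F'(v)$. Both have frequencies in
$[-M/4,M/4]$, and $\cV$ is a symmetric matrix.

Fix $(t,x)$, and let $\mathcal T$ be the Taylor polynomial of $F$ of degree $n$
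at the point $v(t,x)$. By \eqref{hom} for the $n$th derivative of $F$,
\[
|F(b)-\mathcal T(b)|\les|b-v(t,x)|^{2k+1},\qquad
|F'(b)-\mathcal T'(b)|\les|b-v(t,x)|^{2k}.
\]
The functions $\mathcal T(v)$ and $\mathcal T'(v)$ have frequencies at most
$2nM/K\le M/8$, so $1-P_{\le M/8}$ annihilates them. With \eqref{vpt} we get
\begin{equation}\label{tail}
|F(v)-\cF|\les W^{2k+1},\qquad|F'(v)-\cV|\les W^{2k}.
\end{equation}

For every $k>0$, \eqref{hom} implies
\begin{equation}\label{Fp}
|F'(a+b)-F'(a)|\les(1+|a|)^{2k}|b|+|b|^{2k}.
\end{equation}
The kernel of $\dx P_{\le M/8}$ has mean zero, so \eqref{Fp} and \eqref{vpt} give
\begin{equation}\label{comm}
\begin{gathered}
|\cV|\les V^{2k},\qquad|\cV_x|\les M(V^{2k}W+W^{2k}),\\
\big|\cV\varphi(D/M)z-\varphi(D/M)(\cV z)\big|\les(V^{2k}W+W^{2k})Z .
\end{gathered}
\end{equation}
Here and below $\varphi\in C_c^\infty$ is real and even; the last bound follows
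from the one before it. Put $\cR=W^{2k+1}+V^{2k}Z^2$. Integrating \eqref{Fp}, and
using \eqref{tail}, \eqref{rule} and $w=v+P_{\le M}z$, we obtain
\begin{equation}\label{expand}
\begin{aligned}
\varphi(D/M)F(u)&=\varphi(D/M)(\cF+\cV z)+O(\cR),\\
F(w)&=\cF+\cV P_{\le M}z+O(\cR).
\end{aligned}
\end{equation}

\smallskip\noindent
\emph{Step 2: momentum.}
We have $ih_t+h_{xx}=G$ with $G=P_MF(u)$, and a direct computation gives
$S'=G\cdot h_x-G_x\cdot h$. Since $h=P_Mz$ and $P_M\cF=0$, \eqref{expand} and
\eqref{comm} show that
\[
G=\cV h+\tilde G,\qquad|\tilde G|\les W^{2k+1}+V^{2k}WZ .
\]
As $\tilde G$ has frequencies $O(M)$, the same bound holds for
$M^{-1}\tilde G_x$, by \eqref{rule}. The symmetry of $\cV$ gives
\[
S'=-\cV_xh\cdot h+\tilde G\cdot h_x-\tilde G_x\cdot h .
\]
Since $|h|+M^{-1}|h_x|\les Z$, we find $|S'|\les M(W^{2k+2}+V^{2k}WZ^2)$. Now
apply Lemma \ref{LEM:maj}.

\smallskip\noindent
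\emph{Step 3: energy.}
From $w_t=iw_{xx}-iP_{\le M}F(u)$ we get
\begin{equation}\label{en}
\dt e(w)+\dx\big(Q+2(iP_{\le M}F(u))\cdot w_x\big)
=2w_t\cdot\big(F(w)-P_{\le M}F(u)\big).
\end{equation}
By \eqref{rule}, \eqref{vpt} and \eqref{M1}, we have $|w_x|\les MW$ and
$|\varphi(D/M)F(u)|\lea V^{2k+1}$. So the second part of the flux may be included
in $Q'$. By \eqref{expand},
\[
F(w)-P_{\le M}F(u)=\cC+O(\cR),\qquad\cC=\cV P_{\le M}z-P_{\le M}(\cV z).
\]
The commutator $\cC$ has frequencies $\frac34M\le|\xi|\le\frac94M$, and it is
estimated in \eqref{comm}.

Split $w_t=w_t^{\rm lo}+w_t^{\rm hi}$, where $w_t^{\rm lo}=P_{\le M/4}u_t$. The
operator $P_{\le M}-P_{\le M/4}$ annihilates $v$ and $\cF$. Using \eqref{expand}
and $V^{2k}\lea M^2$, we see that
\[
|w_t|+|w_t^{\rm lo}|\lea M^2W+V^{2k+1},\qquad|w_t^{\rm hi}|\lea M^2Z+W .
\]
The product $w_t^{\rm lo}\cdot\cC$ has frequencies $\frac14M\le|\xi|\le3M$. By
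\eqref{rule}, it is the $x$-derivative of a function of size
\[
\lea M^{-1}(M^2W+V^{2k+1})V^{2k}W\lea MV^{2k+1}W,
\]
which we also move into $Q'$. What remains on the right of \eqref{en} is $S$, and
\begin{align*}
|S|&\lea(M^2Z+W)(V^{2k}W+W^{2k})Z+(M^2W+V^{2k+1})\cR\\
&\lea M^2\big(W^{2k+2}+V^{2k}WZ^2\big)+V^{2k+1}W+V^{4k+1}Z^2 .
\end{align*}
By \eqref{M1}, $V^{4k+1}\lea M^{2-\frac4{k+2}}V^{2k+2}$. Every term is therefore
covered by Lemma \ref{LEM:maj}.
\end{proof}

We now localize these laws with $\zeta(x)=\chi((x-x_0)/\ell_M)$, where $x_0$ is
arbitrary. By \eqref{boot} and \eqref{M2}, $[Q]_M\les TME_M$ and
$[Q']_M\lea M^{2-c}$. With \eqref{N}, and for small $\eta$, we obtain
\begin{equation}\label{locE}
\big\|\dt(\zeta e(w))+\dx(\zeta(Q+Q'))\big\|_{L^1(J\times\R)}
\les E_M\big(N^{-\eta/2}+N^{-c}\beta\big).
\end{equation}
In the same way, if $p$ and $\Pi$ are formed from a translate of $P_{K_0M}u$, then
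\begin{equation}\label{locP}
\begin{aligned}
\|\zeta p\|_{L^\infty_tL^1_x}&\les M^{-1}E_M,\\
\big\|\dt(\zeta p)+\dx(\zeta\Pi)\big\|_{L^1(J\times\R)}
&\les M^{-1}E_M\big(1+N^{-c}\beta\big).
\end{aligned}
\end{equation}

\subsection{The bilinear estimate}

\begin{lemma}\label{LEM:vir}
If $K_0$ is large enough, then $\beta(M)\les1+N^{-c}\beta(M/K_1)$.
\end{lemma}

\begin{proof}
Suppose that $\dt A_m+\dx B_m=C_m$ for $m=1,2$, with all functions compactly
supported in $x$. Differentiating $\iint_{x'<x}A_1(t,x')A_2(t,x)\,dx'dx$ in time
gives
\begin{multline*}
\Big|\int_J\int_\R(A_1B_2-B_1A_2)\Big|
\le2\|A_1\|_{L^\infty_tL^1_x}\|A_2\|_{L^\infty_tL^1_x}\\
+\|A_1\|_{L^\infty_tL^1_x}\|C_2\|_{L^1_{t,x}}
+\|C_1\|_{L^1_{t,x}}\|A_2\|_{L^\infty_tL^1_x}.
\end{multline*}
The right side does not contain the product of the two sources, so it will be
linear in $\beta$. Let $R=K_0M$ and $e=e(P_{\le M}u)$, and form $p,\Pi$ from
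$h=P_Ru^y$. Apply the inequality to \eqref{locE} and \eqref{locP}. Since
$|p|\les M(Z^y)^2$, \eqref{M3} gives $[Q'p]_M\lea M^{1-c}\beta$. Hence
\begin{equation}\label{vir}
\Big|\int_J\int_\R\zeta^2(e\Pi-Qp)\Big|\les M^{1+8\eta}(1+N^{-c}\beta).
\end{equation}
After an integration by parts, the integrand becomes
\[
2\zeta^2e|h_x|^2+\tfrac12\dx(\zeta^2e)\,\dx|h|^2-\zeta^2Qp .
\]

In this paragraph $C$ depends only on $k$ and $\chi$, and not on $K_0$. Frequency
localization and Jensen's inequality give
\begin{gather*}
Me+|e_x|+|Q|\le CM\cA_Me,\qquad |p|+\big|\dx|h|^2\big|\le CR\,\cA_R|h|^2,\\
R^2|h|^2\le C\cA_R|h_x|^2 .
\end{gather*}
The definition of $a(M)$ allows all translations of both factors. So the last
two terms of the integrand contribute at most $CMR\,a(M)$. The supremum over
$x_0$ and $y$ of the integral of the first term is at least $C^{-1}R^2a(M)$.

Fix $K_0\ge2C^2$. Then \eqref{vir} yields
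$M^{1-8\eta}a(M)\les1+N^{-c}\beta(M/K_1)$. Since $\beta(\cdot)$ is
non-increasing, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PROP:ap}]
Fix $m=m(k)$ with $mc\ge4$, where $c$ is the exponent in Lemma \ref{LEM:vir}.
By \eqref{boot} and \eqref{Lb} we have the crude bound $a(M)\lea M$. Using it for
$M<N$, we get
\[
\beta(N/K_1^{m+1})\les N^3+\beta(N).
\]
Now $m$ applications of Lemma \ref{LEM:vir} give
\[
\beta(N)\le\beta(N/K_1)\les1+N^{-4}\big(N^3+\beta(N)\big).
\]
Since $\beta(N)$ is finite and $N\ge N_0$ is large, $\beta(N/K_1)\les1$. Insert
this in \eqref{locE} and recall \eqref{init}. For all $M\ge N$ and $t\in J$,
\[
\|e(P_{\le M}u(t))\|_{L^1_{(\ell_M)}}\le C(N^{-\eta/2}+N^{-c})E_M\le\tfrac12E_M .
\]
The function $t\mapsto\sup_{M\ge N}E_M^{-1}\|e(P_{\le M}u(t))\|_{L^1_{(\ell_M)}}$
is continuous, because $u\in C_tH^1$. Hence \eqref{boot} holds on all of $[0,T]$.

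For $M\ge N$, \eqref{Lb} gives $M^{\frac12-2\eta}\|P_Mu\|_{L^2_{(M)}}\les1$. For
$M<N$ we use $\|P_{\le N}u\|_{L^\infty}\les E_N^{1/(k+2)}\le N$. Thus
$\|u(t)\|_{X^{1-2\eta}}\les N^2$ on $[0,T]$, and \eqref{poly} follows from the
choice of $N$.
\end{proof}

\section{Global existence}\label{SEC:4}

\subsection{Proof of Theorem \ref{THM:2}}

\emph{Uniqueness.} Let $u,\tilde u$ be admissible on $[-T,T]$, with a common
exponent $\kappa<1$. Lemma \ref{LEM:lin} and \eqref{N2}, applied on consecutive
short intervals, give
\begin{equation}\label{weak}
\|u-\tilde u\|_{Y^{\theta\kappa}([-T,T])}\le C\|f-\tilde f\|_{X^{\theta\kappa}}.
\end{equation}
Here $C$ depends only on $k$, $\kappa$, $T$ and the $\Lambda^\kappa\cM$-norms of
$u$ and $\tilde u$. This proves uniqueness. The same argument works on any
interval containing $0$.

\smallskip\noindent
\emph{Bounds for finite energy solutions.} Let $u\in C(\R;H^1(\R))$ be a solution
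with $\|f\|_{S^{s,2}}\le B$. Since $F(u)\in L^\infty_{\loc}H^1$, Lemma
\ref{LEM:lin} shows that $u\in Y^1$ on compact intervals.

The norms $\|u\|_{Y^s}$ with $1<s\le1+\eta$ are finite as well. Indeed, apply
\eqref{free} directly to the Duhamel formula for $P_Mu$, whose datum and forcing
are $O(M^{-1})$ in $L^2(\R)$. This gives $u\in Y^{3/2}$.

By Proposition \ref{PROP:ap}, $\|u(t)\|_{X^{1-2\eta}}\le B'=B'(k,T,B)$ for
$|t|\le T$. Let $\mu(\tau)$ be the supremum of $\|u\|_{Y^{1-2\eta}(J)}$ over
intervals $J\subset[-T,T]$ with $|J|\le\tau$. Lemma \ref{LEM:lin}, \eqref{N1} and
subadditivity give, for $\tau\le\tau_0$,
\[
\mu(\tau)\le C_0B'+C_0\tau^{\frac12}\mu(\tau)^{2k+1},\qquad
\mu(\tau)\le2\mu(\tau/2).
\]
As $\mu$ is finite, $\mu(\tau)\le2C_0B'$ for very small $\tau$. This bound passes
from $\tau/2$ to $\tau$ as long as $\tau^{1/2}(4C_0B')^{2k+1}\le B'$. So it holds
for some $\tau$ depending only on $k$ and $B'$. Now apply Lemma \ref{LEM:lin} and
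\eqref{N1} at regularity $s$ on consecutive short intervals. We get
\begin{equation}\label{Ys}
\|u\|_{Y^s([-T,T])}\le C(k,s,T,B)\|f\|_{S^{s,2}} .
\end{equation}

\smallskip\noindent
\emph{Existence.} Given $f\in S^{s,2}$, the data
$\chi(\cdot/n)P_{\le n}f\in H^1(\R)$ are bounded in $S^{s,2}$ and tend to $f$ in
$L^2_{\loc}$. The corresponding solutions $u^{(n)}$ satisfy \eqref{poly} and
\eqref{Ys} uniformly in $n$.

By the equation, for fixed $M$ the functions $P_Mu^{(n)}$ are uniformly bounded
and uniformly H\"older continuous on $[-T,T]\times\R$. Moreover,
$\|P_Mu^{(n)}\|_{\cM}\les M^{-\alpha}$. By the Arzel\`a--Ascoli theorem, a
subsequence converges in $C([-T,T];L^q_{\loc})$ for every $T$, and each
$P_Mu^{(n)}$ converges locally uniformly. As $q>2k+1$, the limit $u$ solves
\eqref{NLS}. It inherits \eqref{poly} and \eqref{Ys}, so it is admissible. Each
$P_Mu$ lies in $C(\R;L^\infty)$, and hence $u\in C(\R;X^r)$ for $r<s$. This
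proves (i).

\smallskip\noindent
\emph{Dependence on the data.} Use \eqref{weak} with $\kappa=\alpha$.
Interpolate its right side between $X^0\supset S^{0,2}$ and $X^s$, and its left
side with \eqref{Ys}. This gives (ii). If $k>\frac12$ and $s=1$, then Lemma
\ref{LEM:lin}, \eqref{N3} and \eqref{Ys} give
\begin{equation}\label{LipY}
\|u-\tilde u\|_{Y^1([-T,T])}\le C(k,T,B)\|f-\tilde f\|_{S^{1,2}},
\end{equation}
which contains (iii). \qed

\subsection{Proof of the positive statements in Theorem \ref{THM:1}}

Fix $T$, and fix $j_0$ with $L_{j_0}\ge1$. All bounds below are uniform in
$|t|\le T$, $j\ge j_0$ and $f\in\cB^\omega(\rho,B)$.

Let $u_j\in C(\R;H^1(\T_j))$ be the periodic solution with datum $f_j$. It is
admissible, so it is the solution of Theorem \ref{THM:2}. The difference
$d_j=u_{j+1}-u_j$ has period $L_{j+1}$. By \eqref{Lip},
\begin{equation}\label{dj}
\|d_j(t)\|_{X^1}+\|u(t)-u_j(t)\|_{X^1}\les\rho_j .
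\end{equation}

\smallskip\noindent
$\bullet$ \textbf{Part (i).}
Put $a_j=L_{j+1}^{1/2}\rho_j$. By \eqref{per} and \eqref{dj},
$\|d_j(t)\|_{H^{3/4}(\T_{j+1})}\les a_j$, where $\T_{j+1}$ carries unnormalized
Lebesgue measure. Partition $\T_{j+1}$ into intervals $I$ of length between
$\frac12$ and $1$. The Sobolev inequality on each of them gives
\begin{equation}\label{amalg}
\sum_I\|d_j(t)\|_{L^\infty(I)}^2\les a_j^2 .
\end{equation}
Since $\sum a_j<\infty$, the $u_j$ are uniformly bounded. As $F'$ is locally
Lipschitz,
\[
\big|\dx\big(F(u_{j+1})-F(u_j)\big)\big|\les|\dx d_j|+|d_j||\dx u_j| .
\]
Let $b_j=1+\sup_{|t|\le T}\|u_j(t)\|_{S^{1,2}}$. By \eqref{amalg}, the last term
is $O(a_jb_j)$ in $L^2(\T_{j+1})$. Also $\|d_j(0)\|_{H^1(\T_{j+1})}\les a_j$.
Duhamel's formula and Gronwall's inequality yield
\[
\|d_j(t)\|_{S^{1,2}}\le\|d_j(t)\|_{H^1(\T_{j+1})}\le Ca_jb_j .
\]
Therefore $b_{j+1}\le(1+Ca_j)b_j$, and the sequence $b_j$ is bounded.

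It follows that $u_j\to u$ in $C([-T,T];S^{1,2})$, uniformly in $f$. In
particular $u(t)\in LP_\omega$. Each map $f\mapsto u_j$ is continuous by the
periodic theory, so the uniform limit $f\mapsto u$ is continuous. Uniqueness in
$C(\R;S^{1,2})$ is contained in Theorem \ref{THM:2}.

\smallskip\noindent
$\bullet$ \textbf{Part (ii).}
For $L_j\le M<L_{j+1}$, write $u=u_{j_0}+\sum_{j_0\le i<j}d_i+(u-u_j)$. By
\eqref{Bern}, \eqref{per} and \eqref{dj},
\[
\|P_Mu(t)\|_{L^\infty}\les\Big(\frac{L_{j_0}}M\Big)^{\frac12}
+\sum_{j_0\le i<j}\rho_i\Big(\frac{L_{i+1}}M\Big)^{\frac12}+\rho_j .
\]
The interval $[L_j,L_{j+1})$ contains $O(\log(j+1))$ powers of two. So the sum of
the right side over $M$ is $O(1+\sum_j\rho_j\log(j+1))$, which is finite. Hence
$\sum_MP_Mu$ converges in $C([-T,T];L^\infty)$, uniformly in $f$.

By \eqref{Bern} and \eqref{dj}, each $P_Mu(t)$ is the uniform limit of the
periodic functions $P_Mu_j(t)$, and so lies in $LP_\omega$. By \eqref{Bern} and
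\eqref{Lip}, each $P_Mu\in C([-T,T];L^\infty)$ depends continuously on $f$. Both
properties pass to the sum. \qed

\section{On the conditions \eqref{R1} and \eqref{R2}}\label{SEC:5}

We now prove the negative statements in Theorem \ref{THM:1}. The data are sums of
periodic wave trains that the linear flow focuses at the point $(t_0,0)$. This
is the mechanism behind the dispersive blow-up of Bona and Saut \cite{BS}.
Constants in this section may depend on $t_0$ and $\rho_1$.

Let $\psi(\xi)=\chi(\xi)-\chi(2\xi)\ge0$. For $M\ge2$, define the $L$-periodic
function
\[
\Gamma_{L,M}(x)=\frac1{LM}\sum_{\xi\in\frac{2\pi}L\Z}
\psi(\xi/M)\,e^{ix\xi+it_0\xi^2}.
\]
The Fourier coefficients of $e^{it_0\dx^2}\Gamma_{L,M}$ are nonnegative. Fix
$j_0$ so large that $L_{j_0}\ge4$ and that, by comparison with an integral,
\begin{equation}\label{peak}
\big(P_Me^{it_0\dx^2}\Gamma_{L,M}\big)(0)\sim1
\qquad\text{for }L\ge L_{j_0},\ M\ge2 .
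\end{equation}

\begin{lemma}\label{LEM:G}
Let $t_0\ne0$. There is a constant $C_1$ such that the following holds for all
$L=L_j$ with $j\ge j_0$.

\smallskip\noindent
\textup{(a)} $\big\|\sum_{2\le M\le L}\Gamma_{L,M}\big\|_{S^{1,2}}\le C_1$.

\smallskip\noindent
\textup{(b)} If $\pi\omega^2t_0\notin\Q$, then
$(L/M)^{1/2}\|\Gamma_{L,M}\|_{S^{1,2}}\le C_1$ for all $M$ that are large enough
in terms of $L$.
\end{lemma}

\begin{proof}
(a) By Poisson summation, $\Gamma_{L,M}=\sum_{n\in\Z}\gamma_M(\cdot+nL)$, where
\[
\gamma_M(x)=\frac1{2\pi M}\int\psi(\xi/M)e^{ix\xi+it_0\xi^2}\,d\xi .
\]
Van der Corput's lemma gives $|\gamma_M|+|\gamma_M'|\les1$. Outside the region
$\frac12|t_0|M\le|x|\le8|t_0|M$, integration by parts improves this to
$O((M+|x|)^{-3})$. The improved bounds are summable in $M$ and $n$. For given $x$,
only $O(1)$ pairs $(n,M)$ with $M\le L$ place $x+nL$ in the exceptional region.
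So the sum in (a) is bounded in $W^{1,\infty}$.

(b) We have $(L/M)\|\Gamma_{L,M}\|_{L^2([0,L])}^2\les LM^{-2}\to0$, so only the
derivative matters. Let $\psi_1(\xi)=\xi\psi(\xi)$. The Fourier coefficient of
$(L/M)|\dx\Gamma_{L,M}|^2$ at the frequency $\nu=2\pi m/L$ is
\[
\frac{e^{it_0\nu^2}}{LM}\sum_{\xi\in\frac{2\pi}L\Z}
\psi_1\Big(\frac{\xi+\nu}M\Big)\psi_1\Big(\frac\xi M\Big)e^{2it_0\nu\xi}.
\]
For $m=0$ this tends to $c_0=\frac1{2\pi}\int\psi_1^2$ as $M\to\infty$. For
$m\ne0$, the exponentials form a geometric progression with ratio
$\exp(2\pi i\cdot4\pi t_0m/L^2)$. This ratio is not $1$, because $\pi t_0/L^2$ is
irrational. Summation by parts shows that the coefficient is $O_{L,m}(M^{-1})$.

Thus the nonnegative functions $(L/M)|\dx\Gamma_{L,M}|^2$ converge weakly, as
measures on $\R/L\Z$, to the constant $c_0$. Finitely many continuous functions,
each of integral $O(1)$, suffice to dominate the indicator of any unit interval.
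Testing against them proves (b).
\end{proof}

\begin{proof}[Proof of the negative statements in Theorem \ref{THM:1}]
We may assume that $\rho_j\to0$. Otherwise we replace $\rho_j$ by
$\min(\rho_j,1/j)$, for which both series still diverge. Put
$r_j=\rho_j-\rho_{j+1}\ge0$. For any increasing positive sequence $(\lambda_j)$,
\[
\sum_{j\ge j_0}r_j\lambda_{j+1}\ge\sum_{j\ge j_0}\rho_j(\lambda_{j+1}-\lambda_j).
\]
Hence $\sum r_jL_{j+1}^{1/2}=\infty$ if \eqref{R1} fails, and
$\sum r_j\log L_{j+1}=\infty$ if \eqref{R2} fails.

Our data have the form
\[
f=\eps\sum_{j\ge j_0}r_jg_j,\qquad g_j\in C^\infty(\T_{j+1}),\qquad
\|g_j\|_{S^{1,2}}\le C_1 .
\]
The terms with index less than $j$ have period $L_j$, so
$\|f-f_j\|_{S^{1,2}}\le2C_1\eps\rho_j$. Also $\|f\|_{S^{1,2}}\le C_1\eps\rho_1$.
Thus $f\in\cB^\omega(\rho,B)$ when $\eps$ is small.

Let $U_j$ be the periodic solution with datum $\eps\sum_{j_0\le i<j}r_ig_i$, and
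let $\Delta_j=U_{j+1}(t_0)-U_j(t_0)$. By \eqref{Lip}, $u(t_0)=\sum_j\Delta_j$ in
$X^1$. By \eqref{N3}, \eqref{Ys} and \eqref{LipY},
\[
\|F(U_{j+1})-F(U_j)\|_{\Lambda^1\cN}\les\eps^{2k+1}r_j
\]
on $[-|t_0|,|t_0|]$. Apply Lemma \ref{LEM:lin}, on consecutive intervals, to
$U_{j+1}-U_j-\eps r_je^{it\dx^2}g_j$. We obtain
\begin{equation}\label{pert}
\Delta_j=\eps r_j\big(e^{it_0\dx^2}g_j+\sigma_j\big),\qquad
\|\sigma_j\|_{X^1}\les\eps^{2k},
\end{equation}
where $\sigma_j$ has period $L_{j+1}$. None of these constants depends on the
choice of the $g_j$, so $\eps$ can be fixed before that choice is made.

\smallskip\noindent
$\bullet$ \textbf{Failure of \eqref{R2}.}
Take $g_j=\sum_{2\le M\le L_{j+1}}\Gamma_{L_{j+1},M}$, as Lemma
\ref{LEM:G}\,(a) allows. Let $N\ge4$. By \eqref{peak} and the positivity of the
Fourier coefficients,
\[
\big(P_{\le N}e^{it_0\dx^2}g_j\big)(0)\gtrsim\log\min(N,L_{j+1}).
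\]
On the other hand, \eqref{per} gives
$\|P_{\le N}\sigma_j\|_{L^\infty}\les\eps^{2k}\log\min(N,L_{j+1})$. For small
$\eps$ it follows that
\[
\re\big(P_{\le N}u(t_0)\big)(0)\gtrsim\eps\sum_{j\ge j_0}r_j\log\min(N,L_{j+1}).
\]
The right side tends to infinity with $N$. Therefore $u(t_0)\notin L^\infty$.

\smallskip\noindent
$\bullet$ \textbf{Failure of \eqref{R1}.}
We choose the $g_j$ in blocks, starting from $n_1=j_0$. Suppose that $g_j$ has
been chosen for $j<n_l$, and put $A_l=1+\|U_{n_l}(t_0)\|_{S^{1,2}}<\infty$.
Choose $n_l'>n_l$ with
\[
\sum_{n_l\le j<n_l'}r_jL_{j+1}^{1/2}\ge lA_l .
\]
Next take $M=M_l$ so large that Lemma \ref{LEM:G}\,(b) applies to $L_{j+1}$ for
all $j$ in this block. For these $j$ set
\[
g_j=(L_{j+1}/M)^{\frac12}\,\Gamma_{L_{j+1},M}.
\]
Finally choose $n_{l+1}>n_l'$ with $M^{1/2}\rho_{n_{l+1}}\le1$, and set $g_j=0$
for $n_l'\le j<n_{l+1}$.

For small $\eps$ and $j$ in the $l$th block, \eqref{pert}, \eqref{peak} and
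\eqref{per} give
\[
M^{\frac12}\re(P_M\Delta_j)(0)\ge(c-C\eps^{2k})\,\eps r_jL_{j+1}^{1/2}
\ge\tfrac c2\,\eps r_jL_{j+1}^{1/2}.
\]
The earlier terms add up to $U_{n_l}(t_0)$, so by \eqref{Bern} they contribute
$O(A_l)$ to $M^{1/2}P_Mu(t_0)$. The later terms have total $X^1$-norm
$O(\rho_{n_{l+1}})$, so they contribute $O(M^{1/2}\rho_{n_{l+1}})=O(1)$.
Altogether,
\[
M_l^{\frac12}\|P_{M_l}u(t_0)\|_{L^\infty}\ge\big(\tfrac c2\eps l-C\big)A_l
\longrightarrow\infty\qquad(l\to\infty).
\]
By \eqref{Bern}, $u(t_0)\notin S^{1,2}$.
\end{proof}

\end{document}
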